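# Maximum three-distance sets in dimensions 8 and 14–18

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest three-distance set in $\mathbb R^8$ has 122 points. For $14\le d\le18$ we prove that the largest one in $\mathbb R^d$ has $\binom{d+1}3$ points and is unique up to similarity. The sets are not assumed to lie on a sphere.

## 1. Introduction

Let $g(d)$ be the largest size of a subset of $\mathbb R^d$ with exactly three nonzero distances. Erdős and Fishburn [6] proved $g(2)=7$. Shinohara [14] proved $g(3)=12$, attained only by the icosahedron. Szöllősi and Östergård [15] proved $g(4)=16$, again with uniqueness.

To my knowledge, no value with $d\ge5$ was known. The general bounds are
$$\binom{d+1}3\le g(d)\le\binom{d+3}3 .$$
The upper bound is due to Bannai–Bannai–Stanton [1] and Blokhuis [2]. The lower bound comes from the *Johnson set* $J_d=\{e_i+e_j+e_k: i<j<k\}$, which lies in a hyperplane of $\mathbb R^{d+1}$. In dimension 8 the known range was $121\le g(8)\le165$ [15], and the spherical maximum is 120 [12]. Recent exact results cover two-distance sets in dimensions 9–22 [3] and three-distance binary codes [5].

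**Theorem 1.**

1. $g(8)=122$.
2. For $14\le d\le18$ we have $g(d)=\binom{d+1}3$, and every three-distance set of this size in $\mathbb R^d$ is similar to $J_d$.

The first step determines the distances. Put $N_d=\max\{122,\binom{d+1}3\}$.

**Theorem 2.** For $8\le d\le18$, every three-distance set in $\mathbb R^d$ with at least $N_d$ points has distances in the ratio $1:\sqrt2:\sqrt3$.

The remaining values of $g(d)$ are not determined here, and no uniqueness is claimed for $d=8$.

The scheme of fixing the ratio and then using root lattices is used for two distances in [3]. The integrality method comes from Larman–Rogers–Seidel [10] and Nozaki [13]. Our compression is classical two-point symmetrization. The only computer-assisted input is Lisoněk's bound below, used only for $d=8$.

### Results used

- A set in $\mathbb R^d$ with at most two distances has at most $\binom{d+2}2$ points [1, 2]. In $\mathbb R^7$ it has at most 29 (Lisoněk [11]).
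- A binary code of length $\ell\ge2r+2$ and diameter at most $2r$ has at most $\sum_{i\le r}\binom\ell i$ words (Kleitman [9]). If it lies in no ball of radius $r$, it has at most $\sum_{i\le r}\binom\ell i-\binom{\ell-r-1}r+1$ words (Frankl [7]).
- An intersecting family of triples on 16 points with no common point has at most 40 members (Hilton–Milner; see [8]).
- A constant-weight binary code of length $\ell\ge3$ with at most two distances has at most $\binom\ell2$ words (Ray-Chaudhuri–Wilson; see [8]).
- For real $x\ge3$, any $\binom x3$ triples cover at least $\binom x2$ pairs (Kruskal–Katona–Lovász; see [8]).
- Every graph has an independent set of size at least $\sum_v1/(1+\deg v)$ (Caro–Wei).
- The *roots* (vectors of squared length 2) of an even lattice form an ADE root system. A root in a component with Coxeter number $h$ has inner product 1 with exactly $2h-4$ roots. See [4] for root lattices and their duals.

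We also use the following consequence of Cauchy–Schwarz. If a real symmetric matrix $B$ has positive trace and at most $r$ positive eigenvalues, then $(\operatorname{tr}B)^2\le r\operatorname{tr}B^2$. In particular, if its diagonal entries equal $b>\sqrt r$ and its other entries are $\pm1$, its order is at most
$$r(b^2-1)/(b^2-r).\tag{1}$$

## 2. Moments and integrality

Let $X\subset\mathbb R^d$ have $N$ points. Write $D(x,y)=|x-y|^2$, with nonzero values $D_1<D_2<D_3$. Let $A_i$ be the adjacency matrix of the graph of pairs with $D=D_i$, and let $k_i$ be its average degree. Put
$$K_i=\prod_{j\ne i}\frac{D_j}{D_j-D_i},\qquad P=\binom{d+2}2,\qquad M=P+d+1,\qquad\rho=\frac P{N-P},$$
and assume $N>P$. By Lagrange interpolation, $\sum K_iQ(D_i)=Q(0)$ whenever $\deg Q\le2$. We write $Q(D)$ for the matrix with entries $Q(D(x,y))$.

The *moments* of $u\in\mathbb R^X$ are the sums $\mu_0,\dots,\mu_4$ of $u(x)$ times $1,\ x,\ xx^T,\ |x|^2x,\ |x|^4$ respectively. Together they lie in a space of dimension $M$. Expansion gives
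$$\sum_{x,y}u(x)u(y)(D^2+bD+b')=4\|\mu_2\|^2+2(\operatorname{tr}\mu_2)^2+2\mu_0\mu_4-8\langle\mu_1,\mu_3\rangle+2b(\mu_0\operatorname{tr}\mu_2-|\mu_1|^2)+b'\mu_0^2.\tag{2}$$
The right side is a nondegenerate form of signature $(P,d+1)$.

For $Y\subseteq X$, let $U(Y)$ be the space of functions supported on $Y$ whose moments all vanish. It does not depend on the origin. Put $U=U(X)$. Then $\dim U\ge N-M$, and $Q(D)$ annihilates $U$ when $\deg Q\le2$. Taking the Lagrange basis polynomials for $Q$ shows that $A_i$ acts on $U$ as $-K_i$.

**Lemma 3.** We have $\sum K_i^2/k_i\le\rho$. Hence $(\sum|K_i|)^2\le(N-1)\rho$.

*Proof.* Put $\sigma=\sum K_i^2/k_i$, and choose $Q$ of degree at most 2 with $Q(D_i)=K_i/k_i$. Then $Q(0)=\sigma$. So $B=Q(D)$ has $\operatorname{tr}B=N\sigma$ and $\operatorname{tr}B^2=N(\sigma^2+\sigma)$.

The quadratic form of $B$ vanishes when $\mu_0=\mu_1=\mu_2=0$, so $B$ has at most $P$ positive eigenvalues. Thus $N\sigma\le P(\sigma+1)$. The second claim follows by Cauchy–Schwarz from $\sum k_i=N-1$. ∎

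To prove Theorem 2 we may pass to a subset with exactly $N=N_d$ points. It retains all three distances because $N_d>P$. The parameters are as follows, with $\rho$ rounded up.

| $d$ | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $N$ | 122 | 122 | 165 | 220 | 286 | 364 | 455 | 560 | 680 | 816 | 969 |
| $N-M$ | 68 | 57 | 88 | 130 | 182 | 245 | 320 | 408 | 510 | 627 | 760 |
| $\rho$ | .5845 | .8209 | .6667 | .5493 | .4667 | .4055 | .35821 | .3208 | .2904 | .2652 | .2440 |

**Lemma 4.** For these parameters, $(K_1,K_2,K_3)=(m,-m,1)$ for an integer $2\le m\le7$. After scaling, $(D_1,D_2,D_3)=(m-1,m+1,2m)$.

*Proof.* Scale so that $D_1=1$, and write $\mathbf D=(D_i)$ and $\mathbf K=(K_i)$. Let $\phi$ be a field automorphism of $\mathbb C$. The matrix $D=\sum D_iA_i$ acts on $\phi(U\otimes\mathbb C)$ as the scalar $-\mathbf D\cdot\phi\mathbf K$. Since $\operatorname{rank}D\le d+2<\dim U$, this scalar is zero.

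This holds for every automorphism, so both $\mathbf D$ and $\phi\mathbf D$ are orthogonal to both $\mathbf K$ and $\phi\mathbf K$. Suppose $\phi\mathbf K\ne\mathbf K$. These two vectors have coordinate sum 1, so they are independent. Then $\phi\mathbf D=\mathbf D$, which forces $\phi\mathbf K=\mathbf K$, a contradiction. Hence the $K_i$ are rational. They are integers because $-K_i$ is an eigenvalue of $A_i$.

By definition $K_1>1$ and $K_3>0$. Put $m=-K_2=K_1+K_3-1$. Lemma 3 gives $(2m+1)^2\le(N-1)\rho<237$, so $m\le7$.

Suppose $K_3\ge2$, so that $m\ge3$. Then
$$\left(\frac{D_1D_2D_3}{\prod_{i<j}(D_j-D_i)}\right)^2=mK_1K_3\in\{12,24,40,45,60,72,84,105,112\}.$$
None of these is a square, so $\phi\mathbf D\ne\mathbf D$ for some $\phi$. Then $\mathbf D$ and $\phi\mathbf D$ span $\mathbf K^\perp$, which contains $(D_i^2)$. So every $Q(D)$ is a combination of $D$, $\phi D$ and the all-one matrix $J$, and has rank at most $2d+5$. The proof of Lemma 3 now gives
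$$49\le(2m+1)^2\le\frac{(N-1)(2d+5)}{N-2d-5}<43,$$
a contradiction.

Thus $K_3=1$, which means $D_3=D_1+D_2$. Then $m=K_1=D_3/(D_2-D_1)$. ∎

For these distances, Lemma 3 and Cauchy–Schwarz give, for any $N>P$,
$$\frac{m^2}{k_1}+\frac{(m+1)^2}{N-1-k_1}\le\rho.\tag{3}$$
The left side decreases in $k_1$ for $k_1\le(N-1)/3$. The bound $(2m+1)^2\le(N-1)\rho$ also shows that $m=5,6,7$ require $d\ge12,15,18$ respectively.

## 3. Proof of Theorem 2

We must show $m=3$. Two points are *neighbours*, and form an *edge*, if $D=D_1$.

### The case $m=2$

The distances are $1,\sqrt3,2$. Let $xy$ be an edge. Suppose $z\ne y$ is a neighbour of $x$ but not of $y$, and $w\ne x$ is a neighbour of $y$ but not of $x$. Then $\langle w-z,y-x\rangle\ge\frac12+1+\frac12$, so $w-z=2(y-x)$. Hence if both kinds of point exist, each is unique.

Let $x$ have minimum degree. On each edge $xy$ there are at least as many points $w$ as points $z$, so there is at most one $z$. Thus each neighbour of $x$ is adjacent to all but at most one of the others.

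If two neighbours $y,z$ of $x$ are nonadjacent, then $|y+z-2x|\le1$. Any further neighbour $p$ satisfies $\langle p-x,y+z-2x\rangle=1$, so $p=y+z-x$ and $\deg x\le3$. Otherwise $x$ and its neighbours form a simplex, and $\deg x\le d$.

The same holds in every subset of $X$, so the graph is $(d+1)$-colourable. On a colour class, (1) applies to the matrix $7J-2D$ with $r=d+1$. Therefore
$$N\le(d+1)\left\lfloor\frac{48(d+1)}{48-d}\right\rfloor.$$
For $d=8,\dots,18$ the right side is $90,120,143,180,221,266,315,368,425,486,570$. Each value is below $N_d$.

### The cases $m\ge4$

Let $\nu$ be the largest size of a set of neighbours of one point in which $D_3$ does not occur. Let $G$ be twice the Gram matrix of the vectors from that point to the set. It has diagonal entries $2m-2$ and other entries $m-1$ or $m-3$. Applying (1) to $G-(m-2)J$ gives
$$\nu\le\frac{(m^2-1)d}{m^2-d}\qquad(d<m^2).$$
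For even $m$ we have $G\equiv J-I\pmod2$. Principal minors of even order are then odd, so $\nu\le d+1$.

For an edge $xy$, let $Z_{yx}$ be the set of neighbours $z$ of $y$ with $D(x,z)=D_3$. Apply Caro–Wei to the $D_3$-graph on each neighbourhood and sum:
$$\sum_{\text{edges }xy}\left(\frac1{1+|Z_{yx}|}+\frac1{1+|Z_{xy}|}\right)\le N\nu.\tag{4}$$

Suppose $z\in Z_{yx}$ and $w\in Z_{xy}$. Their projections onto the line $xy$ have squared distance $(m+1)^2/(m-1)>D_2$, so $D(z,w)=D_3$. Their components perpendicular to the line have squared length $\lambda$ and squared distance $\gamma$, where
$$\lambda=m-1-\frac1{m-1},\qquad\gamma=2m-\frac{(m+1)^2}{m-1}.$$
For $m=4$ we get $\gamma<0$, so one of the two sets is always empty.

For $m=5,6$, fix $w$. Then $Z_{yx}$ lies on a sphere of squared radius $\gamma-\gamma^2/(4\lambda)$. This is $14/15$ for $m=5$ and $187/96$ for $m=6$. A sphere containing $j$ points of $X$ has squared radius at least $D_1(j-1)/(2j)$. So if both sets are nonempty, each has at most one point for $m=5$ and at most four for $m=6$.

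Each summand in (4) is therefore at least 1 for $m=4,5$, and at least $2/5$ for $m=6$. There are $Nk_1/2$ edges, and each case contradicts (3):

- If $m=4$, then $k_1\le2(d+1)$, and $8/(d+1)+25/N>\rho$.
- If $m=5$, then $k_1\le2\nu\le44,52,60,72,84,102,122$ for $d=12,\dots,18$. For $d\le16$ already $25/k_1>\rho$. For $d=17,18$ the left side of (3) exceeds $.295$ and $.247$.
- If $m=6$, then $d\ge15$ and $k_1\le5(d+1)$, so $36/k_1>\rho$.

Finally let $m=7$, so that $d=18$ and $\nu\le27$. The common neighbours of a $D_3$-pair lie on a sphere of squared radius $5/2$, so there are at most six. Hence the sum of $|Z_{yx}|$ over ordered edges is at most $6Nk_3$. By (4) and Cauchy–Schwarz, $k_1^2\le27(k_1+6k_3)$.

Lemma 3 gives $49/k_1\le\rho$ and $196/(968-k_3)\le\rho$, so $k_1>200$ and $k_3<165$. Then $k_1(k_1-27)>34600>162k_3$, a contradiction. ∎

## 4. Sets in even lattices

From now on the squared distances are $2,4,6$. Translate so that $0\in X$. Then $X$ generates an even lattice. Adding orthogonal summands if necessary, we have $X\subset L$ for an even lattice $L$ of rank $d$. Let $R$ be its root system.

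For $\alpha\in R$ put $X_\alpha=\{x\in X:x+\alpha\in X\}$. Then
$$Nk_1=\sum_{\alpha\in R}|X_\alpha|.\tag{5}$$

**Lemma 5.** On $X_\alpha$ we have $D\le4$. Either $X_\alpha$ lies in a hyperplane perpendicular to $\alpha$, or $|X_\alpha|\le2h-4$, where $h$ is the Coxeter number of the component of $\alpha$.

*Proof.* For $x,y\in X_\alpha$, the bounds $|x-y\pm\alpha|^2\le6$ give $D(x,y)+2|\langle x-y,\alpha\rangle|\le4$. So $\langle\cdot,\alpha\rangle$ takes at most two values on $X_\alpha$. Points at different levels differ by a root $\beta$ with $\langle\beta,\alpha\rangle=1$.

These $2h-4$ roots fall into pairs $\beta,\alpha-\beta$ at squared distance 6. So if both levels occur, each has at most $h-2$ points. ∎

An *affine root* is a function $f=\langle\alpha,\cdot\rangle+j$ with $\alpha\in R$ and $j\in\mathbb Z$. Its reflection $\sigma_fx=x-f(x)\alpha$ preserves $L$, and
$$D(\sigma_fx,y)=D(x,y)+2f(x)f(y).$$

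**Lemma 6.** Let $\mathcal F$ be a family of affine roots, all positive at some point $p$. Then $X$ can be replaced by a subset of $L$ of the same size, still with $D\le6$, that is *closed*: if $x\in X$, $f\in\mathcal F$ and $f(x)<0$, then $\sigma_fx\in X$.

On a closed set, every $f\in\mathcal F$ is at least $-1$, and $f(x)=f(y)=-1$ implies $D(x,y)\le4$.

*Proof.* Fix $f$. Move each $x$ with $f(x)<0$ and $\sigma_fx\notin X$ to $\sigma_fx$. If $x$ moves and $y$ does not, then either $f(y)\ge0$ or $\sigma_fy\in X$. In both cases $D(\sigma_fx,y)\le6$. Other distances are unchanged.

Each move decreases $\sum D(x,p)$, so the process terminates by discreteness. The last two claims follow from $D(\sigma_fx,x)\le6$ and $D(\sigma_fx,y)\le6$. ∎

## 5. Dimension 8

Use the standard coordinates for $E_8$. Its positive roots are the 56 vectors $e_i\pm e_j$ with $i<j$, and the 64 *half-roots* $\frac12(1,\pm1,\dots,\pm1)$ with an even number of minus signs.

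**Construction.** Take the 120 positive roots together with $0$ and $2e_1$. Positive roots have inner product at least $-1$ with each other and at least $0$ with $2e_1$. So these 122 points have squared distances $2,4,6$.

**Reduction to $E_8$.** Suppose $N=123$. By Theorem 2 we are in the setting of Section 4. Inequality (3) with $\rho=45/78$ gives $k_1>21$.

If $R$ has no component $E_7$ or $E_8$, then every $h\le14$. Lemma 5 and Lisoněk's bound give $|X_\alpha|\le29$, so $|R|\ge90$ by (5). This forces $R=D_8$, and then $L=D_8\subset E_8$.

If $R$ has a component $E_7$, then $L=E_7+\mathbb Zw$ for some $w$. The part of $w$ perpendicular to $E_7$ has squared length congruent to $0$ or $\frac12$ modulo 2. Contract that direction until this squared length is $2$ or $\frac12$. This maps $L$ injectively onto $E_7\oplus A_1\subset E_8$ or onto $E_8$, and increases no distance.

So we may assume $X\subset E_8$.

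**The bound in $E_8$.** Make $X$ closed under $\langle\alpha,\cdot\rangle$ and $1-\langle\alpha,\cdot\rangle$ for all positive roots $\alpha$. Then $-1\le\langle\alpha,x\rangle\le2$ on $X$. In particular $|x_i-\frac12|+|x_j|\le\frac32$ for $i<j$.

Let $x\in X$ have half-integer coordinates. If $|x_j|=\frac32$ for some $j>1$, then $x_1=\frac12$ and the other entries are $\pm\frac12$. A half-root with signs opposite to $x$ at $j$ and at five more places then has inner product at most $-\frac32$ with $x$, which is excluded. Also $x_1\ne-\frac12$, since otherwise $-x$ is a positive root.

So $x-e_1\in\{\pm\frac12\}^8$, with a fixed parity of minus signs. These 128 vectors form 64 opposite pairs at squared distance 8. Hence there are at most 64 such points.

Now let $x\in X$ have integer coordinates, with $k$ nonzero entries among $x_2,\dots,x_8$. These entries are $\pm1$. If $k=0$, then $x\in\{0,2e_1\}$. Otherwise $x_1\in\{0,1\}$, and testing against half-roots gives $k\le x_1+2$.

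So $x-e_1$ is either one of the 16 vectors $\pm e_i$ or a *signed triple* $t=\pm e_i\pm e_j\pm e_l$ with $t_1\le0$. Any two of these triples have nonnegative inner product.

Suppose two of them, $t$ and $t'$, have disjoint supports. Some half-root $\alpha$ equals $-t/2$ and $-t'/2$ on those supports, because a coordinate remains free to fix the parity. Then $\langle\alpha,e_1+t\rangle=\langle\alpha,e_1+t'\rangle=-1$ while $D=6$, contrary to Lemma 6.

So the triples form an intersecting family on the 16 points $\pm e_i$. If they have no common point, there are at most 40. If they have one, deleting it leaves roots of $D_7$ with no two opposite, so there are at most 42.

Thus $N\le64+16+42=122$. This proves Theorem 1(1). ∎

## 6. Cubic moments

From now on $14\le d\le18$ and $N=\binom{d+1}3$. We show in Sections 6–9 that $X$ is congruent to $J_d$.

**Lemma 7.** If $X$ is partitioned into $j\in\{2,3\}$ sets $Y_i$ with no edges between them, then $\sum\dim U(Y_i)\ge N-M-(j-2)(d+1)$.

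*Proof.* The moments of functions on $Y_i$ form a space of dimension $|Y_i|-\dim U(Y_i)$. These spaces are mutually orthogonal for the form (2) belonging to $(D-4)(D-6)$. Two orthogonal subspaces have total dimension at most $M$. Their intersection is totally isotropic, so it has dimension at most $d+1$. ∎

For $u\in U$ define the cubic form $T_u(\xi)=\sum u(x)\langle x,\xi\rangle^3$. Give cubic forms the inner product of symmetric tensors, in which distinct monomials are orthogonal.

The coefficient of a monomial $\pi$ in $T_u$ is a positive multiple of $\sum u(x)\pi(x)$. So $T_u$ *avoids* $\pi$, meaning that this coefficient is zero, whenever $\pi$ agrees on the support of $u$ with a polynomial of degree at most 2. Since $\mu_3=0$, the form $T_u$ is orthogonal to all multiples of $q=|\xi|^2$.

A term $|x|^{2a}|x'|^{2b}\langle x,x'\rangle^j$ sums to zero against $u(x)u(x')$ unless $a+j\ge3$ and $b+j\ge3$. Applied to $(D-2)(D-4)(D-6)=-48I$, this gives $\|T_u\|^2=6\|u\|^2$. Hence $u\mapsto T_u$ is injective.

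**Lemma 8.** Let $\mathbb R^d=V_1\perp V_2$ with $R\subset V_1\cup V_2$. Take orthonormal coordinates $y_1,\dots,y_n$ on $V_1$ and $v_1,\dots,v_c$ on $V_2$, where $n\ge c\ge1$.

(a) $\dim U\le\binom{n+2}3+n\binom{c+1}2-n+c$.

(b) The space of $u\in U$ for which $T_u$ avoids all $y_i^2y_j$ with $i\le j$ has dimension at most $\binom{n+1}3+n\binom{c+1}2-n+\binom{c+2}2$.

*Proof.* Choose reals $\lambda_1,\dots,\lambda_c$ independent over $\mathbb Q$. Let $\Omega$ be the symmetric map with $\langle\xi,\Omega\xi\rangle=2\sum\lambda_iy_iv_i$. This form vanishes on $R$, so
$$(D-4)(D-6)\,\langle x-x',\Omega(x-x')\rangle=0\qquad(x,x'\in X).$$
Sum against $u(x)u(x')$. Only the term $\langle x,\Omega x'\rangle\langle x,x'\rangle^2$ survives. Thus
$$\langle T_u,\partial T_u\rangle=0,\qquad\text{where }\ \partial=\sum_{i\le c}\lambda_i\Big(y_i\frac{\partial}{\partial v_i}+v_i\frac{\partial}{\partial y_i}\Big).$$

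The operator $\partial$ is self-adjoint. It is diagonal on monomials in the variables $y_i\pm v_i$ and $y_k$, where $i\le c<k$. So its kernel on cubics is spanned by the cubics in $y_{c+1},\dots,y_n$ and the forms $(y_i^2-v_i^2)y_k$. It exchanges forms even in $v$ with forms odd in $v$, and it is injective on the space $O$ of odd cubics.

Let $\mathcal M$ be the span of the prescribed monomials, so $\mathcal M=0$ in (a). Put
$$\mathcal N=\mathcal M\oplus q\cdot\operatorname{span}(y_i),\qquad\kappa=\dim(\mathcal N\cap\operatorname{im}\partial).$$
Let $E$ be the space of even cubics orthogonal to $\mathcal N$. Our forms $T_u$ lie in $E\oplus O$.

The bilinear form $\langle T,\partial T'\rangle$ vanishes on $E$ and on $O$, and pairs them with rank at least $\dim O-\kappa$. So a totally isotropic subspace of $E\oplus O$ has dimension at most
$$\dim E+\kappa=\binom{n+2}3+n\binom{c+1}2-n-\dim\mathcal M+\kappa.$$

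It remains to bound $\kappa$. Let $\pi+q\ell$ be orthogonal to $\ker\partial$, where $\pi\in\mathcal M$ and $\ell=\sum\ell_iy_i$.

In (a), the coefficient of $y_k^3$ gives $\ell_k=0$ for $k>c$. So $\kappa\le c$.

In (b), the coefficient of $y_ky_n^2$ gives $\ell_k=0$ for $c<k<n$. If $\ell=0$, orthogonality leaves in $\pi$ only the monomials $y_i^2y_j$ with $i\le j\le c$. So $\kappa\le c+1+\binom{c+1}2=\binom{c+2}2$. Here $\dim\mathcal M=\binom{n+1}2$, which gives the stated bound. ∎

With $t=n-c$, the bound in (a) equals $\frac12\binom{d+2}3+\frac1{12}t(t^2+3d-10)$, which increases in $t$. So for $c\ge4$ and $d=14,\dots,18$ it is at most $314,389,476,576,690$. Each value is less than $N-M$. Hence no such splitting has both dimensions at least 4.

Decompose $\mathbb R^d$ into the spans of the components of $R$ and lines perpendicular to $R$. If every summand had dimension at most $d-4$, some sum of them would have dimension between 4 and $d-4$. Therefore **$R$ has a component $A_n$ or $D_n$ with $c=d-n\le3$.** Let $V_1$ be its span and $V_2=V_1^\perp$.

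## 7. The component is not $D_n$

Suppose it is. Write points as $(y,v)$, using standard coordinates for $D_n$. Let $X_0$ and $X_1$ consist of the points with $y\in\mathbb Z^n$ and $y\in(\mathbb Z+\frac12)^n$ respectively. They partition $X$, and no edge joins them.

Make $X$ closed under $y_i\pm y_j$ and $1-y_i\pm y_j$ for $i<j$. Then
$$|y_i-\tfrac12|+|y_j|\le\tfrac32\qquad(i<j).\tag{6}$$
The isometry $\iota:y_i\mapsto\frac12-y_{n+1-i}$ preserves this family of functions and exchanges the roles of $X_0$ and $X_1$.

Closedness and (6) allow two moves within $X_0$:

- A nonzero entry may be moved to an earlier zero position, where it becomes 1.
- An entry $-1$ in position $j<n$ may be changed to 1, by reflecting in $y_j+y_n$ and then in $y_j-y_n$.

Their images under $\iota$ are moves within $X_1$.

Call a pair $i<j$ *red* if $y_iy_j\ne0$ somewhere on $X_0$. Call it *blue* if $(y_i-\frac12)(y_j-\frac12)\ne0$ somewhere on $X_1$. By the moves, lowering indices preserves red and raising indices preserves blue.

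A red pair has a witness with $(y_i,y_j)=(1,\pm1)$, and one with $(1,1)$ if $j<n$. A blue pair with $i>1$ has a witness with $(-\frac12,-\frac12)$. Since $n/4+4>6$, we also have:

> $(*)$ A point of $X_0$ and a point of $X_1$ differ by more than $\frac12$ in at most one $y$-coordinate.

In particular, no pair with $1<i<j<n$ is both red and blue.

### 7.1. The case $c\in\{2,3\}$

Let $S=\{T_u:u\in U(X_0)\oplus U(X_1)\}$. By Lemma 7, $\dim S\ge N-M$.

By (6), the forms from $X_0$ avoid $y_i^2y_j$ and $y_j^3$ for $i<j$. Those from $X_1$ avoid $y_iy_j^2$ and $y_i^3$. We deduce the following.

- $S$ avoids $y_i^3$ for $1<i<n$.
- If $i<j$ is not red, then $S$ avoids $y_iy_j^2$.
- If $1<i<j$ is red, then $S$ avoids $y_i^2y_j$. Indeed, take a witness $(1,\varepsilon)$. A point of $X_1$ with $y_i\ne\frac12$ can be moved to have $y_i=-\frac12$ without changing $y_j$. Then $(*)$ gives $y_j=\varepsilon/2$. So $(y_i-\frac12)(y_j-\varepsilon/2)=0$ on $X_1$.
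- Applying $\iota$ at the outset if necessary, the pair $\{2,n-1\}$ is not blue. Then no pair $\{1,j\}$ with $j<n$ is blue, so $S$ avoids $y_1^2y_j$ for $1<j<n$.

Consider an interval $[i,j]\subseteq[2,n]$. If $\{i,j\}$ is red, $S$ avoids $y_i^2y_k$ for all other $k$ in the interval. If it is not red, $S$ avoids $y_j^2y_k$ for all other $k$ in the interval.

Renumber the coordinates by listing 1 first and then repeatedly removing the appropriate endpoint, starting from $[2,n]$. Now $S$ avoids all but at most three of the monomials in Lemma 8(b). Hence
$$\dim S\le\binom{d-1}3+2d+5\quad(c=2),\qquad\dim S\le\binom{d-2}3+5d-2\quad(c=3).$$
The first bound is the larger, with values $319,399,492,599,721$. Each is less than $N-M$, a contradiction.

### 7.2. The case $c\le1$

Subtracting a vector of $D_n$ from the difference of two points of $X_0$ gives $(0,v-v')$ or $(e_1,v-v')$ in $L$. Since $R\subset V_1\cup V_2$, it follows that $|v-v'|^2\ge2$ whenever $v\ne v'$. So $v$ takes at most $1+c$ values on $X_0$.

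For $j\ge2$, let $O_j$ consist of the points of $X_0$ whose last nonzero $y$-coordinate is the $j$th. They have $y_j=\pm1$ and earlier coordinates in $\{0,1\}$.

A binary code of length $r$, constant parity and diameter at most 4 has at most $B(r)$ words. Here $B(0)=1$, $B(r)=2^{r-1}$ for $1\le r\le5$, and $B(r)=\binom r2+1$ for $r\ge6$. The last bound is Kleitman's theorem after deleting a coordinate.

**Claim.** Let $Y\subseteq O_j$. Suppose only $r$ of the first $j-1$ coordinates can vary on $Y$, and points of $Y$ with equal $y_j$ have $D\le4$. Then
$$|Y|\le t(r):=\max\{B(r)+1+c,\ 4r-4,\ 4c\}.$$

*Proof.* Partition $Y$ by $(y_j,v)$. Each part is a code of the kind just described. Words in different parts are within Hamming distance 2, and are equal if the parts differ in both $y_j$ and $v$.

So four nonempty parts give 4 points, and three give at most $B(r)+2$. Both cases require $c=1$.

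With two parts, either one is a singleton, or each lies within distance 2 of two distinct words of equal parity. At most $2r-2$ words of a given parity do so. Indeed, the count is $2r-2$ if the two words are at distance 2, it is 6 if they are at distance 4, and it is at most 2 for words of the opposite parity. ∎

Take two points of $O_j$ with $y_j=\varepsilon$. If they agree in a coordinate $i<j$, then $y_i-\varepsilon y_j$ or $1-y_i-\varepsilon y_j$ equals $-1$ at both, so $D\le4$ by Lemma 6. Otherwise $D=j-1+|v-v'|^2$. This equals 6 only if $j\le5$, or if $j=7$ and $v=v'$. Therefore:

- $|O_j|\le t(j-1)$ for $j=6$ and for $j\ge8$.
- $|O_7|\le33+c$, by the proof of the Claim with $B(6)$ replaced by 32.
- $|O_5|\le2t(3)=16$, by splitting according to $y_1$.

Let $F(s)$ count the points of $X_0$ with $y_k=0$ for all $k>s$. Their differences generate an even lattice $\Lambda$ of rank at most $s+c$. The points are distinct modulo $2\Lambda$, so $F(s)\le2^{s+c}$.

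Use this for $s\le4$ and then add the bounds for $O_j$. We obtain $F(s)\le\binom s3+\varphi(s)$ and $t(r)=\binom r2+\tau(r)$, with these values:

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|---|---|---|
| $\tau(k)$ | $2+2c$ | $2+2c$ | 3 | 5 | 6 | $7+c$ | 5 | 3 | $2+c$ |
| $\varphi(k)$ | | $2+2c$ | $4+4c$ | $7+8c$ | $12+16c$ | $22+16c$ | $29+17c$ | $47+18c$ | $50+18c+(2+c)(k-8)$ |

Suppose $c=0$ and $n\ne16$. A squared distance between $X_0$ and $X_1$ would be congruent to $n/4$ modulo 2, so one of the two sets is empty. Then $N\le\binom n3+2n+34<\binom{n+1}3$, a contradiction.

In the remaining cases put $s_0=\lfloor n/2\rfloor+1$. Applying $\iota$ if necessary, $\{s_0-1,s_0\}$ is not blue. Let $s\ge s_0$ be least such that $[s,n]$ contains no red pair.

If $s>s_0$, then $\{s-1,s\}$ is red with a witness $(1,1)$. When $s=n$ we may first need to replace $y_n$ by $-y_n$, which preserves closedness. In every case $\{s-1,s\}$ is not blue, so $[1,s]$ contains no blue pair.

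Put $a=s-1$ and $b=n-s$, so that $a\ge b$. For $j>s$, the coordinates $s,\dots,j-1$ vanish on $O_j$. The Claim gives $|O_j|\le t(a)$, so
$$|X_0|\le\binom{a+1}3+\varphi(a+1)+b\,t(a).$$
The same bound with $a$ and $b$ exchanged holds for $X_1$. Since $\binom{a+1}3+\binom{b+1}3+b\binom a2+a\binom b2=\binom n3-ab$, we get
$$N-\binom n3\le\big[\varphi(a+1)+b\tau(a)\big]+\big[\varphi(b+1)+a(\tau(b)-b)\big].$$

If $c=0$ and $n=16$, the left side is 120 and the first bracket is 66. For $b=0,\dots,7$ the second bracket is $32,18,20,36,44,49,38,18$. The total is at most 115, a contradiction.

If $c=1$, the left side is $n^2$, where $13\le n\le17$. The first bracket is $3n+44$, except that it is $3n+56$ when $a=b=6$. For $b=0,\dots,5$ the second bracket is
$$4n,\quad3n+2,\quad n+12,\quad2n+20,\quad2n+28,\quad3n+28,$$
and for $b\ge6$ it is less than 65. So $n^2\le6n+84$, which fails for $n\ge13$. ∎

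## 8. The component $A_n$ has rank $d$

Suppose $R=A_n\oplus R'$ with $1\le c\le3$. All components of $R'$ have type A, and $|R'|\le c(c+1)$. For $\alpha\in R'$, Lemma 5 and the two-distance bound give $|X_\alpha|\le\binom{d+1}2$.

**Lemma 9.** For $\alpha\in A_n$ we have $|X_\alpha|\le H:=\binom{d-2}2+3$.

*Proof.* Since $2h-4\le2d-4\le H$, we may assume that $X_\alpha$ lies in a hyperplane perpendicular to $\alpha$. Its edges are then roots of $A_{n-2}\oplus R'$.

On $X_\alpha$, the form of $2J-D/2$ vanishes when $\mu_0=\mu_1=0$. So this matrix has at most $d$ positive eigenvalues. It is block diagonal over the connected components $Z$ of $X_\alpha$. Let $\nu_Z$ count the positive eigenvalues of a block, so $\sum\nu_Z\le d$.

When $\mu_0=0$ the form equals $|\mu_1|^2$. Hence $\nu_Z$ is at least the affine dimension $\delta_Z$. Also $\nu_Z=1$ for a single point, and $\nu_Z\ge2$ otherwise.

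In a type A lattice, vectors of squared length at most 4 have coordinates in $\{0,\pm1\}$. So each $Z$ is a translate of a binary code, on which $D(x,\cdot)$ is an affine function. The independent functions $(D(x,\cdot)-2)(D(x,\cdot)-4)$ are multilinear quadratics in $\delta_Z$ of the coordinates. Thus $|Z|\le\binom{\delta_Z+1}2+1$.

Define the convex sequence $\psi(0)=0$, $\psi(1)=1$, and $\psi(k)=\binom{k+1}2+1$ for $k\ge2$. If all $\delta_Z\le d-4$, then
$$|X_\alpha|\le\sum\psi(\min\{\nu_Z,d-4\})\le\psi(d-4)+\psi(4)\le H.$$
Otherwise fix $Z$ with $\delta_Z\ge d-3$. The other components have $\sum\nu\le3$, hence at most $\psi(3)=7$ points.

Suppose $Z$ has no edge in $R'$. Then $c=1$, its edges span $A_{n-2}$, and $|Z|\le\binom{d-2}2$ by Ray-Chaudhuri–Wilson. Every other component is at constant distance from $Z$. So its edges are perpendicular to $A_{n-2}$ and lie in $R'\subseteq A_1$. It is therefore a point or an edge, and its size equals its $\nu$. The other components add at most 3 points.

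Suppose instead that $Z$ contains $x$ and $x+\beta$ with $\beta\in R'$. Write its points as $x+(z',z'')$ with $z'\in V_1$ and $z''\in V_2$. At most $2^c$ of them have $z'=0$, by reduction modulo 2.

For the others, $z'$ is a root and $z''$ is within squared distance 2 of both $0$ and $\beta$. This leaves at most $2c$ values of $z''$. Since $Z$ is binary, the possible roots $z'=e_i-e_j$ are the cells of a rectangle with $n-1$ rows and columns in total.

If two values of $z''$ occur, the cells belonging to any one value lie in the union of a row and a column. Hence
$$|Z|\le2^c+\max\{(n-1)^2/4,\ 2c(n-2)\}\le H-7.\qquad∎$$

By (5), $Nk_1\le n(n+1)H+c(c+1)\binom{d+1}2$. This is largest for $c=1$, which gives
$$Nk_1\le12768,\ 17250,\ 22832,\ 29682,\ 37980\qquad(d=14,\dots,18).$$
The left side of (3), with $m=3$, then exceeds $.35828,\ .3224,\ .2928,\ .2679,\ .2468$ respectively. Each is larger than $\rho$. Hence $R=A_d$.

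## 9. The root system $A_d$

In this section put $n=d+1$. Vectors of $L\subseteq A_d^*$ are represented by $w\in\mathbb Z^n$ modulo the all-one vector. If $\sum w_i=k$, the squared length is
$$\frac{k(n-k)}n+\sum w_i(w_i-1).\tag{7}$$
For $0<k<n$ this is an even integer only when $(n,k)$ is $(16,8)$, $(18,6)$ or $(18,12)$. The first term is then 4.

Partition $X$ into *classes* modulo $A_d$. There is one class, except that there may be two for $n=16$ and up to three for $n=18$. Each class can be represented by integer vectors with a constant coordinate sum. Put
$$\theta=\sum_{i\le3}\binom di-\binom{d-4}3+1=351,\ 412,\ 478,\ 549,\ 625\qquad(d=14,\dots,18).$$

### Step 1. Some class has more than $\theta$ points

Suppose not. Then there are several classes, so $n\in\{16,18\}$.

Let $C$ be a class and $u\in U(C)$, and put $T_{ijk}=\sum u(x)x_ix_jx_k$. Then $\sum_kT_{ijk}=\sum_kT_{ikk}=0$. Every difference $z$ of points of $C$ satisfies $z_i^2(z_i^2-1)(|z|^2-6)=0$.

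Sum this against $u(x)u(x')$ with $z=x-x'$. Only terms of bidegree $(3,3)$ survive, and they give
$$-8\,T_{iii}\sum_kT_{ikk}-12\sum_kT_{iik}^2=0.$$
So all $T_{iik}$ vanish, and $T_u$ is multilinear.

Let $B_C$ be the span of the matrices $(T_{ijk})_{j,k}$, over all $i$ and all $u\in U(C)$. These matrices are symmetric, with zero diagonal and zero row sums. Each is the moment $\mu_2$ of a function $u(x)x_i$ on $C$ with $\mu_0=\mu_1=0$.

Formula (2) for $(D-4)(D-6)$ therefore shows that the spaces $B_C$ are mutually orthogonal. Writing $b_C=\dim B_C$ and $s_C=\dim U(C)$, we have
$$\sum b_C\le\binom n2-n,\qquad b_C+s_C\le|C|\le\theta.$$

The forms $T_u$ have $s_C$ distinct lexicographic leading monomials, which are triples. Each pair inside such a triple is the leading monomial of a partial derivative. So if $s_C=\binom x3>0$, then $b_C\ge\binom x2$ by Kruskal–Katona.

Consequently $s_C\le\frac{x-2}3b_C$ and $\binom{x+1}3\le\theta$. The latter gives $x<13.6$ for $n=16$ and $x<15$ for $n=18$. Lemma 7 now yields
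$$560\le152+104\cdot\tfrac{11.6}3<555\qquad\text{or}\qquad816\le189+18+135\cdot\tfrac{13}3=792.$$
Both are false.

### Step 2. A class $C$ with $|C|>\theta$ lies in a copy of $J_d$

Reduction modulo 2 is injective on $C$. It gives a code of constant parity and diameter at most 6. Delete one coordinate and apply Frankl's theorem. Then restore that coordinate, choosing the centre's last bit so that its parity is opposite to that of the code. After an integer translation, every point of $C$ has exactly one or three odd coordinates.

Fix a coordinate. At most $1+\binom{n-1}2$ points are odd there, so some even value occurs. At most two even values occur.

Suppose there are two. Points with different even values are within Hamming distance 2 modulo 2. Any word of weight 1 or 3 is within distance 2 of at most $\binom{n-1}2$ words of weight 3. Then $|C|\le n+3\binom{n-1}2\le\theta$, a contradiction.

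So we may translate the unique even value of each coordinate to 0. Now $C$ consists of vectors $\pm e_i$ and signed triples. After a sign change, their common coordinate sum is 3 or 1. If it is 3, then $C\subseteq J_d$.

If it is 1, the triples have the form $e_i+e_j-e_k$, with distinct supports and nonnegative inner products. We claim that such a family on $\ell$ coordinates has at most $2\ell^2-8\ell-6$ members, for $9\le\ell\le19$. For $\ell=9$ this number is $\binom93$. For larger $\ell$ there are two cases.

- If no coordinate occurs with both signs, there are at most $\max_p\binom p2(\ell-p)\le2\ell^3/27$ triples, which is within the bound.
- If some coordinate occurs with both signs, triples with opposite signs there must share another coordinate. So each sign occurs at most $2\ell-5$ times. Deleting these at most $4\ell-10$ triples completes the induction.

Thus $|C|\le2n^2-7n-6<\theta$, a contradiction.

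### Step 3. There is no other class

We have $C\subseteq J_d$ with $|C|>\theta$, and we view its points as triples. Suppose $X\ne C$. Represent a point outside $C$ by $-z$, where $z\in\mathbb Z^n$ has sum $k-3$ and $(n,k)$ is one of the three pairs listed after (7).

By (7), for every $x\in C$ the vector $x+z$ has at most one entry outside $\{0,1\}$, and that entry is $-1$ or 2. Any two coordinates vanish together on some $x\in C$, so $z$ has the same property. Let $Z=\{i:z_i=1\}$.

- If $z_i=-1$, then $|Z|\ge4$, and every triple of $C$ not containing $i$ avoids $Z$. Then $|C|\le\binom{n-1}2+\binom{n-5}3<\theta$, which is impossible.
- If $z_i=2$, then $C$ avoids the $k-4$ coordinates of $Z\cup\{i\}$. Since $\binom{n-3}3<\theta$, at most two coordinates are unused. So $(n,k)=(18,6)$, and there are at most two such points.
- Otherwise $z$ is the indicator of $Z$, where $|Z|=k-3$, and every triple of $C$ meets $Z$ at most once. The value $k=12$ would give $|C|\le84+9\cdot36<\theta$, so it does not occur.

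For $n=16$, the outside points thus correspond to 5-sets $Z$. One such set excludes 120 triples from $C$. A second set $Z'$ has an element $p\notin Z$. It excludes 50 triples through $p$, of which at most 10 were already excluded. That would leave $|C|\le400<\theta$. So there is only one outside point, and $N\le441$, a contradiction.

For $n=18$, colour each pair of coordinates according to whether a triple of $C$ covers it. Both colours occur, so some coordinate meets both, and at least $n-2=16$ triples are not monochromatic. With at most two exceptions, the points of $X$ correspond to distinct monochromatic triples. So $N\le\binom{18}3-16+2$, a contradiction.

Hence $X=C$. Since $|X|=|J_d|$, we conclude that $X=J_d$.

### Conclusion

Together with Theorem 2, this shows that every three-distance set of $\binom{d+1}3$ points in $\mathbb R^d$ is similar to $J_d$, for $14\le d\le18$.

A larger set would contain two such copies differing in exactly one point. Their common points affinely span $\mathbb R^d$, so the copies have the same circumcentre. The circumcentre of $J_d$ is its centroid, so the two remaining points coincide. This contradiction completes the proof of Theorem 1(2). ∎
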